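\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\witt}{\mathfrak{witt}}
\newcommand{\switt}{\mathfrak{switt}}
\newcommand{\Ls}[1]{\mathbb{C}(\!(#1)\!)}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Der}{Der}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The Neveu-Schwarz connection on arbitrary orbits\\ in super Sato Grassmannians}
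\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The super Witt algebra acts on the line bundle $\Ber\boxtimes\Ber^{-5}$ over a product of two super Sato Grassmannians. Maxwell showed that along the supermoduli orbit this action is a flat holomorphic connection. We determine, in every weight, all the orbits along which it is a connection. The even stabilizer of a point has dimension $0$, $1$ or $\infty$. In the last case the point comes from bundles with meromorphic connections on an algebraic curve, and the obstruction is given by a residue formula. The connection exists in the presence of Ramond punctures or Gorenstein singularities, and on a very general orbit. It fails on a dense set of orbits, and the super Mumford form has no invariant extension to the first-order neighborhood of the supermoduli locus.
\end{abstract}

\tableofcontents

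\section{Introduction}

The polynomial $b(h)=6h^2-6h+1$ measures the Virasoro anomaly of $h$-differentials, and Mumford's isomorphisms occur where such anomalies cancel. Kontsevich \cite{Kon} and Arbarello, De Concini, Kac, and Procesi \cite{ADKP} explained this by treating the moduli space of curves as an orbit of the Witt algebra in a Sato Grassmannian; see also \cite{BS}.

For the super version, fix an integer $j$, put $H_j=\Ls{z}[\zeta]\,[dz|d\zeta]^{\otimes j}$ and $c_j=-(-1)^j(2j-1)$, and consider
\[
\GG_j=\Gr(H_j)\times\Gr(H_1),\qquad \LL_j=\Ber\boxtimes\Ber^{-c_j}.
\]
The central charges of the two factors cancel, so the super Witt algebra $\switt$ acts on $\LL_j$. The super Krichever map turns each component of the supermoduli space of triples $\mathfrak M_{g,1^\infty_{\rm NS}}$ into an orbit, on which $\LL_j$ becomes $\lambda_{j/2}\otimes\lambda_{1/2}^{-c_j}$. The main theorem of Maxwell \cite[Theorem 5.13]{Max}, a Grassmannian form of a theorem of Manin \cite{Man}, says that on this orbit the action is given by a flat holomorphic connection. On any orbit, we call a connection through which the action factors the \emph{Neveu-Schwarz connection}.

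Maxwell and Voronov continued this work in two directions. In \cite{MVb} they proved that Schwarz's extension of the super Mumford form, which is defined on a special locus in the Grassmannian, is Neveu-Schwarz invariant. In \cite{MVa} they proposed the whole of $\GG_3$ as a universal moduli space, with horizontal sections along orbits as a local universal super Mumford form. For this they state that the connection exists on the orbits sufficiently close to the moduli locus \cite[Section 2.2 and Theorem 4.2]{MVa}.

Here we decide the question for every orbit. A point $x\in\GG_j$ consists of four spaces $W_i$ of formal $h_i$-differentials. They enter $\LL_j$ with multiplicities $m_i$, and $\sum m_ib(h_i)=0$. Let $\kk_x$ be the even part of the stabilizer of $x$. Our main result, Theorem \ref{main}, says that there are three cases.
\begin{itemize}
\item $\kk_x=0$. The connection exists.
\item $\dim\kk_x=1$. The connection exists if and only if one explicit finite sum vanishes.
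\item $\dim\kk_x=\infty$. Up to finite-dimensional modifications, the $W_i$ come from vector bundles of a common rank with meromorphic connections on an algebraic curve. The connection exists if and only if the trace and residue identity \eqref{criterion} holds.
\end{itemize}
For unmodified bundles with simple poles the last condition says that the anomaly must cancel again at each pole, with the weights shifted by the residues $\rho_i$:
\[
\sum_i m_i\tr b(h_i+\rho_i)=0 .
\]

Maxwell's theorem is a case with rank one and no poles, and our proof of it does not use superconformal Noether normalization. The criterion also gives the connection for super Riemann surfaces with Ramond punctures or with arbitrary Gorenstein singularities, and on a very general orbit. (For the super Mumford isomorphism itself with punctures and nodes, see \cite{Dir,FKP}.)

On the other hand, closeness to the moduli locus is not sufficient. Through every point of that locus passes an algebraic curve whose other points all lie on orbits with no Neveu-Schwarz connection. So the statement of \cite{MVa} needs an additional hypothesis, and Theorem \ref{main} supplies the exact one. We also show that an invariant universal super Mumford form on $\GG_j$ cannot exist, even to first order around the supermoduli locus. We do not study the monodromy of the connections that we obtain.

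Several of our tools are borrowed. The traces and the reciprocity argument are modeled on Tate \cite{Tat}. Recovering functions from vector fields by Wronskians is an idea of Razmyslov \cite{Raz}, and passing from a ring of Laurent series to a curve is standard in Krichever theory \cite{SW}. Proposition \ref{curve} is a Laurent series counterpart of results of Bell and Buzaglo \cite{BB} and Buzaglo and Ingalls \cite{BI} on subalgebras of vector fields on curves. The quadratic term in our residue formula is familiar from isomonodromic deformations \cite{JMU}.

Section \ref{prelim} reduces the problem to the vanishing of a character of $\kk_x$. Section \ref{stab} describes $\kk_x$ and constructs the curve and the bundles. Section \ref{char} computes the character. The main theorem and its consequences are in Section \ref{flat}. Appendix \ref{classical} treats the classical case, where the answer for singular curves is different.

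\section{Preliminaries on traces and orbits}\label{prelim}

\subsection{The trace on a discrete subspace}

Let $V$ be a finite direct sum of copies of $\Ls z$. Let $V^+$ be the subspace of power series, $V^-$ the span of the negative powers, and $P$ the projector onto $V^-$ along $V^+$. A subspace is \emph{compact} if it lies between $z^NV^+$ and $z^{-N}V^+$ for some $N$. It is \emph{discrete} if it has a compact complement. For discrete $W$ we write $P_W$ for a projector onto $W$ along a compact subspace.

An operator $T$ is \emph{trace class} if it kills a compact subspace $K'$ and has image in a compact subspace $K\supset K'$. Its trace is computed on $K/K'$. We use the following facts from \cite{Tat}. Trace class operators form a two-sided ideal among the continuous operators. The trace is linear, vanishes on nilpotent operators, and is additive with respect to an invariant subspace and its quotient. Finally, $\tr(TF)=\tr(FT)$ for continuous $F$.

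The operators $P_W-P$ and $[P,F]$ are trace class, and the Japanese cocycle is
\[
\eta(F,G)=\tr([P,F]G)=\tr(F^{-+}G^{+-}-G^{-+}F^{+-}).
\]
Cyclicity of the trace gives
\begin{equation}\label{cobound}
\tr\big((P_W-P)[F,G]\big)=\tr([P_W,F]G)-\eta(F,G).
\end{equation}

\begin{defn}
If a continuous operator $F$ preserves a discrete subspace $W$, put $\tau(F;W)=\tr\big((P_W-P)F\big)$.
\end{defn}

\begin{lem}\label{tau}
The number $\tau(F;W)$ does not depend on the choice of $P_W$. Moreover:
\begin{enumerate}
\item If $F$ preserves discrete subspaces $W\subset W'$, then $\tau(F;W')-\tau(F;W)=\tr(F\mid W'/W)$.
\item If $F$ and $G$ preserve $W$, then $\tau([F,G];W)=-\eta(F,G)$.
\end{enumerate}
\end{lem}
\begin{proof}
The operator $(P_{W'}-P_W)F$ kills $W$, has image in $W'$, and acts as $F$ on the finite-dimensional space $W'/W$. This proves (1), and the case $W=W'$ proves independence of the projector. In (2), the operator $[P_W,F]G$ kills $W$ and has image in $W$. Its trace is therefore zero, and we apply \eqref{cobound}.
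\end{proof}

\subsection{The character of the stabilizer}

For $h\in\frac12\mathbb Z$ let $F_h=\Ls z\,dz^h$. An element $v=f\partial_z$ of $\witt=\Ls z\partial_z$ acts on $F_h$ by $L_v=f\partial_z+hf'$. For $g\in\Ls z$ we have
\begin{equation}\label{leibniz}
L_{gv}=gL_v+h\,v(g),\qquad [L_v,g]=v(g).
\end{equation}
The even part of $\switt$ is $\witt$, and $H_j=\Pi^jF_{j/2}\oplus\Pi^{j+1}F_{(j+1)/2}$ as a $\witt$-module. A point $x$ of $\GG_j$, by which we always mean a $\CC$-point, is thus a quadruple of discrete subspaces $W_i\subset F_{h_i}$. The weights and the multiplicities in $\LL_j$ are
\[
(h_i)=\Big(\frac j2,\ \frac{j+1}2,\ \frac12,\ 1\Big),\qquad (m_i)=(-1)^j\,(1,\ -1,\ 1-2j,\ 2j-1).
\]
Since $b(s)-b(s+\frac12)=\frac32-6s$, they satisfy
\begin{equation}\label{anomaly}
\sum_i m_ib(h_i)=0 .
\end{equation}

We recall the action on $\LL_j$ from \cite[Sections 4.5 and 5.2]{Max}. The chart $U_{D,K}$ of $\Gr(H_j)$ consists of the graphs $W$ of maps $Z\colon D\to K$. In this chart a continuous operator $F$ acts on $\Ber$ by its vector field plus the function $\str(F^{DK}Z)+\alpha(F)$. Here $\alpha$ is determined by $\alpha([F,G])=\str([P_D,F]G)-\eta(F,G)$, with $\eta$ now the super cocycle and projectors taken along $K$. By the super form of \eqref{cobound}, $\alpha(F)=\str((P_D-P)F)$, so this function equals $\str((P_W-P)F)$. The restrictions of $\eta$ to $\switt$ on $H_j$ and on $H_1$ differ by the factor $c_j$. Hence $\switt$ itself acts on $\LL_j$.

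\begin{defn}
For $x=(W_i)\in\GG_j$ put
\[
\kk_x=\{v\in\witt: L_vW_i\subset W_i\text{ for all }i\},\qquad \chi_x(v)=\sum_i m_i\,\tau(L_v;W_i)\quad(v\in\kk_x).
\]
\end{defn}

Thus $\kk_x$ is the even part of the stabilizer of $x$, and it acts on the fiber of $\LL_j$ by $\chi_x$. The odd part acts by zero, because an odd operator has supertrace zero. The opposite sign convention for the action replaces $\chi_x$ by $-\chi_x$ and changes none of our conclusions.

\subsection{Orbits and their action Lie superalgebroids}

\begin{defn}
An \emph{orbit} is a connected supermanifold $X$ with an action of $\switt$ and an equivariant morphism $X\to\GG_j$, injective on tangent spaces, such that the anchor $a\colon\mathcal W=\switt\,\hat\otimes\,\OO_X\to\mathcal T_X$ is a locally split surjection.
\end{defn}

We allow $X$ to be formal, or to be holomorphic and a projective limit of finite-dimensional orbifolds. Every point $x$ lies on a formal orbit. Its points over a local Artin superalgebra with maximal ideal $\mathfrak m$ are the $\exp(\xi)x$ with $\xi\in\switt\otimes\mathfrak m$ even, and taking $\xi$ in a complement of the stabilizer gives coordinates on it. The components of $\mathfrak M_{g,1^\infty_{\rm NS}}$ are holomorphic orbits \cite[Sections 3.4 and 5.3]{Max}. For injectivity on tangent spaces, note that a vector field preserving $\Gamma(\Sigma\setminus p,\omega_\Sigma)$ preserves its ring of multipliers $\Gamma(\Sigma\setminus p,\OO_\Sigma)$.

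The action gives a morphism from $\mathcal W$ to the Atiyah superalgebroid of $\LL_j|_X$. If it factors through $\mathcal T_X$, the factorization is unique and preserves brackets. It is then a flat connection, holomorphic if $X$ is. This is the \emph{Neveu-Schwarz connection}. Its horizontal sections are the invariant sections.

\begin{prop}\label{reduction}
Let $X$ be an orbit and $x$ any one of its points. The Neveu-Schwarz connection exists on $X$ if and only if $\chi_x=0$.
\end{prop}
\begin{proof}
Sections of $\mathcal K=\ker a$ act by operators of order zero. This gives an $\OO_X$-linear map $\hat\chi\colon\mathcal K\to\OO_X$, and the connection exists exactly when $\hat\chi=0$. The fiber of $\mathcal K$ at $x$ is the stabilizer of $x$. On it, $\hat\chi$ is $\chi_x$ extended by zero to the odd part. This proves necessity.

Suppose $\chi_x=0$. For local sections $w$ of $\mathcal W$ and $k$ of $\mathcal K$ we have $[w,k]\in\mathcal K$ and $a(w)(\hat\chi(k))=\hat\chi([w,k])$. As $a$ is onto, the image of $\hat\chi$ is an ideal stable under all even and odd vector fields. Its germs at $x$ vanish at $x$. So do all their derivatives, and therefore these germs are zero.

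Let $X'\ni x$ be any connected open set on which $a$ splits. By the identity theorem, $\hat\chi$ kills $\Gamma(X',\mathcal K)$. These sections span every fiber of $\mathcal K$ over $X'$, so $\chi_{x'}=0$ for all $x'\in X'$. The set of points at which the character vanishes is thus open and closed. It is all of $X$, and the previous paragraph gives $\hat\chi=0$.
\end{proof}

\section{The stabilizer of a point of $\GG_j$}\label{stab}

We fix $x=(W_i)$ and write $\kk=\kk_x$.

\subsection{Orders and degrees}

For $W\subset F_h$ let $J(W)$ be the set of $z$-adic orders of its nonzero elements. Then $W$ is discrete if and only if $J(W)$ is bounded above and contains all sufficiently negative integers. Put $\deg(f\partial_z)=\ord f-1$. We have
\begin{equation}\label{monomial}
L_{z^{n+1}\partial_z}\,z^k=\big(k+h(n+1)\big)z^{k+n}.
\end{equation}
So for $v\ne0$ the operator $L_v$ shifts every order, with at most one exception, by exactly $\deg v$.

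\begin{lem}\label{trichotomy}
The degrees of the nonzero elements of $\kk$ are bounded above, and $\dim\kk\in\{0,1,\infty\}$.
\end{lem}
\begin{proof}
Fix two elements of $J(W_1)$. For nonzero $v\in\kk$, one of them is carried into $J(W_1)$ by adding $\deg v$. This bounds the degrees. It follows that $\dim\kk$ is the cardinality of the set $\Delta$ of degrees.

The sum of two distinct elements of $\Delta$ lies in $\Delta$, being the degree of a bracket. Suppose $2\le|\Delta|<\infty$. Then $\Delta$ has at most one positive and at most one negative element, and closure under sums forces $0\in\Delta$. After a formal change of coordinate we may therefore assume $z\partial_z\in\kk$. The elements of $W_i$ of order at least $-N$ form a finite-dimensional space stable under $z\partial_z$, and such a space is spanned by monomials. So each $W_i$ is spanned by monomials. But then $z^{n+1}\partial_z\in\kk$ for all $n\ll0$, a contradiction.
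\end{proof}

We will also use the following observation. Suppose $J(W)$ is bounded above and $yW\subset W$, where $\ord y=-n<0$. Then $W$ is a free $\CC[y]$-module. A basis is obtained by choosing an element of largest order in each residue class of $J(W)$ modulo $n$.

\subsection{The curve}

\begin{defn}
A \emph{curve of rank $r$} is a smooth projective curve $C$ with a point $p$ and an embedding $\CC(C)\subset\Ls z$ such that $\ord_z=r\ord_p$. We put $A=\OO(C\setminus p)$ and $\vv=\Der A$.
\end{defn}

Rational vector fields on $C$ form the subalgebra $\CC(C)\,(dy/dz)^{-1}\partial_z$ of $\witt$, where $y\in\CC(C)$ is any nonconstant function.

\begin{prop}\label{curve}
Suppose $\dim\kk=\infty$. There are a curve $(C,p)$ of some rank $r\geq1$ and a nonzero ideal $I\subset A$ such that
\[
I\vv\subset\kk\subset\vv ,
\]
and such that the zero set $S$ of $I$ is the set of common zeros of $\kk$ on $C\setminus p$.
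\end{prop}

The field $\CC(C)$ is then generated by the ratios of elements of $\kk$, so we may speak of \emph{the curve of $x$}.

\begin{proof}
Let $B=\{g\in\Ls z: g\kk\subset\kk\}$. By Lemma \ref{trichotomy} this ring has no nonzero element of positive order. For $v_i=f_i\partial_z$ we have on $F_h$ the identity
\begin{equation}\label{wronskian}
\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,L_{v_{\sigma1}}L_{v_{\sigma2}}L_{v_{\sigma3}}=h(1-h)\det\big(f_i,\ f_i',\ f_i''\big)_{i=1,2,3}.
\end{equation}
It suffices to test this with $f_i=e^{a_iz}$ on $e^{kz}$. There it says that the alternating sum of
\[
(k+a_2+a_3+ha_1)(k+a_3+ha_2)(k+ha_3)
\]
is $h(1-h)$ times the Vandermonde determinant. Only the monomials $a_2a_3^2$, $a_1a_3^2$, $a_2^2a_3$ contribute, and they give $(h+h^2)-h^2-h^2$, as required.

Take $h=-1$, so that $L_v=\operatorname{ad}v$, and take $v_i\in\kk$ of three distinct negative degrees. Their Wronskian $y$ lies in $B$ and has order $-n=\sum\deg v_i<0$. Let $r$ be the greatest common divisor of $J(B)$. Then $B$ is free of rank $n/r$ over $\CC[y]$. Its fraction field is therefore the function field of a smooth projective curve $C$ on which $y$ has degree $n/r$. The valuation $\frac1r\ord_z$ defines a point $p$ at which $y$ has a pole of order $n/r$. So $p$ is the only pole of $y$, and $A$ is the integral closure of $B$.

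The identity $v(g)u=[v,gu]-g[v,u]$ shows that $\kk$ preserves $B$. A derivation of a Noetherian domain containing $\mathbb Q$ preserves the integral closure \cite{Sei}, so $\kk\subset\vv$. The conductor of $B$ in $A$ is nonzero, so $\kk$ contains a nonzero $A$-submodule of $\vv$. Hence the ideal $I=\{g\in A:g\vv\subset\kk\}$ is nonzero. The same identity, with $g\in I$ and $u\in\vv$, gives $v(I)\subset I$ for all $v\in\kk$. This forces $v$ to vanish at every zero of $I$. Conversely, a common zero of $I\vv$ is a zero of $I$.
\end{proof}

\subsection{The bundles}

\begin{defn}
Let $(C,p)$ be a curve of rank $r$. A \emph{bundle} in $F_h$ is a discrete subspace $M$ such that $AM\subset M$ and $\CC(C)M$ is stable under some nonzero rational vector field.
\end{defn}

By \eqref{leibniz}, $\CC(C)M$ is then stable under all rational vector fields. If $y\in A$ has order $-n<0$, then $M$ and $A$ are free over $\CC[y]$ of ranks $n$ and $n/r$. So $M$ is a projective $A$-module of rank $r$. Choose a local parameter $t\in\CC(C)$ at $q\in C\setminus p$ and a local basis of $M$. By \eqref{leibniz},
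\begin{equation}\label{local}
L_{f\partial_t}=f\partial_t+hf'+f\Phi ,
\end{equation}
where $\Phi$ is an $r\times r$ matrix of rational functions and the prime now denotes $d/dt$. In other words, $M=\Gamma(C\setminus p,E\otimes\omega_C^h)$ for a vector bundle $E$ with meromorphic connection $d+\Phi\,dt$. By the \emph{poles} of $M$ we mean the poles of this connection on $C\setminus p$.

For $\dim\kk=\infty$ and a $\kk$-stable discrete subspace $W\subset F_h$, put
\[
W^\natural=\begin{cases}
\sum_{v\in\kk}L_vW& h=0,\\
\{w\in F_1: L_vw\in W\text{ for all }v\in\kk\}& h=1,\\
W&\text{otherwise.}
\end{cases}
\]

\begin{prop}\label{bundles}
The space $W^\natural$ is discrete and $\kk$-stable, and $\tau(L_v;W^\natural)=\tau(L_v;W)$ for $v\in\kk$. The space $M=AW^\natural$ is a $\kk$-stable bundle on the curve of $x$, its poles lie in $S$, and
\[
I^2M\subset W^\natural\subset M .
\]
\end{prop}
\begin{proof}
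Let $h\in\{0,1\}$. One of $W$, $W^\natural$ contains the other, and $\kk$ maps the larger into the smaller. By \eqref{monomial}, $W^\natural$ is discrete. Lemma \ref{tau}(1) gives the equality of traces. We have $gL_v=L_{gv}$ on $F_0$ and $L_v\circ g=L_{gv}$ on $F_1$. Since $I\kk\subset\kk$, it follows that $IW^\natural\subset W^\natural$.

For other $h$ we use the identity
\[
L_{fgu}L_v-L_{fu}L_{gv}-L_{gu}L_{fv}+L_uL_{fgv}=2h(1-h)\,u(f)\,v(g).
\]
This too can be tested on exponentials. The left side becomes a second difference of $(k+a_2+ha_1)(k+ha_2)$ with $a_1+a_2$ fixed, and that is a quadratic in $a_2$ with leading coefficient $h(1-h)$. Take $u,v\in I\vv$ and $f,g\in A$. The left side preserves $W$, and the products $u(f)v(g)$ span $I^2$. So $I^2W\subset W$.

In all cases $I^2M\subset W^\natural\subset M$, which shows that $M$ is discrete. It is $\kk$-stable by \eqref{leibniz}. If $q\notin S$, some element of $\kk$ does not vanish at $q$, and \eqref{local} shows that $\Phi$ is regular there.
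\end{proof}

\section{Computation of the character}\label{char}

\subsection{A formula in coordinates}

Let $W\subset F_h$ be discrete and $J=J(W)$. Then $W$ has a unique basis
\[
w_k=z^k+\sum_{l>k,\ l\notin J}a_{kl}z^l\qquad(k\in J).
\]
We may take $P_Wz^k=w_k$ for $k\in J$ and $P_Wz^k=0$ otherwise. Suppose $v=\sum f_nz^{n+1}\partial_z$ preserves $W$. Summing the diagonal entries of $L_v(P_W-P)$ by means of \eqref{monomial} gives
\begin{equation}\label{finite}
\tau(L_v;W)=f_0\Big(\sum_{\substack{k\in J\\ k\ge0}}(k+h)-\sum_{\substack{k\notin J\\ k<0}}(k+h)\Big)
+\sum_{\substack{k\in J,\ l\notin J\\ l>k}}f_{k-l}\big(l+h(k-l+1)\big)a_{kl}.
\end{equation}
Only finitely many terms are nonzero, and all of them vanish if $\deg v>0$.

\subsection{A residue formula}

\begin{lem}\label{cocycle}
For the operators \eqref{local} on $\Ls t^r$,
\[
\eta(L_{f\partial_t},L_{g\partial_t})=-\frac{r\,b(h)}6\Res fg'''\,dt+\Res\,(fg'-f'g)\tr\Big(\tfrac12\Phi^2-(h-\tfrac12)\Phi'\Big)dt .
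\]
\end{lem}
\begin{proof}
Write $\ell_f=f\partial_t+hf'$, and let $Y,Z$ be matrices of Laurent series. We claim that
\[
\eta(\ell_f,\ell_g)=-\frac{r\,b(h)}6\Res fg'''dt,\quad
\eta(\ell_f,Z)=(\tfrac12-h)\Res f''\tr Z\,dt,\quad
\eta(Y,Z)=\Res\tr(YZ')\,dt.
\]
It is enough to check monomial operators of degrees $-n$ and $n$ with $n>0$. For these, $\eta$ is the trace of their product on the powers $t^k$ with $-n\le k<0$. The third formula is then immediate. The first two follow from
\begin{gather*}
\sum_{k=-n}^{-1}\big(k+h(1+n)\big)\big(k+n+h(1-n)\big)=-\frac{b(h)}6(n^3-n),\\
\sum_{k=-n}^{-1}\big(k+n+h(1-n)\big)=(\tfrac12-h)n(n-1),\qquad
\sum_{k=-n}^{-1}\big(k+h(1+n)\big)=(h-\tfrac12)n(n+1).
\end{gather*}
Now put $Y=f\Phi$ and $Z=g\Phi$. The cross terms add up to $(h-\frac12)\Res(fg'-f'g)'\tr\Phi\,dt$. Integration by parts gives $\eta(Y,Z)=\frac12\Res(fg'-f'g)\tr\Phi^2\,dt$, and the lemma follows.
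\end{proof}

Given bundles $M_i\subset F_{h_i}$ on a curve $(C,p)$, let $\Phi_i$ be their matrices at a point $q$, and define
\begin{equation}\label{theta}
\Theta_q=\sum_im_i\tr\Big(\tfrac12\Phi_i^2-(h_i-\tfrac12)\Phi_i'\Big).
\end{equation}
For $v=f\partial_t$ we abbreviate $\Res_qf\Theta_q\,dt$ to $\Res_q(v\Theta)$.

\begin{prop}\label{residue}
Let $M_i\subset F_{h_i}$ be bundles on a curve of any rank, with poles in a finite set $S\subset C\setminus p$. If $v\in\vv$ preserves every $M_i$, then
\[
\sum_im_i\,\tau(L_v;M_i)=-\sum_{q\in S}\Res_q(v\Theta).
\]
\end{prop}
\begin{proof}
Put $U=C\setminus(S\cup\{p\})$ and $V_S=\bigoplus_{q\in S}\Ls{t_q}^r$. Embed $\Lambda_i=\OO(U)M_i$ diagonally in $F_{h_i}\oplus V_S$ using the chosen local bases. Every $u\in\Der\OO(U)$ acts block diagonally on this space and preserves $\Lambda_i$.

Since $C\setminus p$ is affine, the map $\Lambda_i\to V_S/V_S^+$ is onto, with kernel $M_i$. So if $K$ is a compact complement of $M_i$, then $K\oplus V_S^+$ is a compact complement of $\Lambda_i$. The corresponding projector onto $\Lambda_i$ has diagonal blocks $P_{M_i}$ and $Q$, where $Q$ kills $V_S^+$ and is the identity modulo $V_S^+$. As $L_v$ preserves $V_S^+$, the operator $(Q-P)L_v$ on $V_S$ has square zero. Therefore
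\[
\tau(L_v;\Lambda_i)=\tau(L_v;M_i).
\]

It remains to show that the linear form
\[
\psi(u)=\sum_im_i\,\tau(L_u;\Lambda_i)+\sum_{q\in S}\Res_q(u\Theta)
\]
vanishes on $\Der\OO(U)$. Evaluate it on a bracket by Lemma \ref{tau}(2). The cocycle is a sum over the blocks, and Lemma \ref{cocycle} applies to each of them, with rank one and $\Phi=0$ on $F_{h_i}$. The terms containing $b(h_i)$ cancel by \eqref{anomaly}, because all the $M_i$ have the same rank. The remaining terms cancel against the residues in $\psi$. Thus $\psi$ kills all brackets.

Finally, $\Der\OO(U)$ is perfect (cf.\ \cite[Lemma 4.3]{ADKP}). Indeed,
\[
[gu,yu]+[u,gyu]=2g\,u(y)\,u\qquad(g,y\in\OO(U)),
\]
and the right-hand sides span an $\OO(U)$-submodule with no common zero. Hence $\psi=0$.
\end{proof}

If $v=f\partial_t$ vanishes at $q$, write $v'(q)=f'(q)$. This number does not depend on $t$.

\begin{cor}\label{log}
Suppose in addition that the $M_i$ have at most simple poles, with residues $\rho_{i,q}$, and that $v$ vanishes on $S$. Then
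\[
\sum_im_i\,\tau(L_v;M_i)=-\frac1{12}\sum_{q\in S}v'(q)\sum_im_i\tr b(h_i+\rho_{i,q}).
\]
\end{cor}
\begin{proof}
If $\Phi=\rho/t+O(1)$, the coefficient of $t^{-2}$ in $\frac12\Phi^2-(h-\frac12)\Phi'$ is $\frac1{12}\big(b(h+\rho)-b(h)\big)$. Now use \eqref{anomaly}.
\end{proof}

\section{A flat holomorphic connection on an arbitrary orbit}\label{flat}

\subsection{The criterion}

\begin{thm}\label{main}
Let $x=(W_i)$ be any point of $\GG_j$ and let $X$ be an orbit through $x$. Exactly one of the following holds.
\begin{enumerate}
\item $\kk_x=0$. Then the Neveu-Schwarz connection exists on $X$.
\item $\kk_x=\CC v$ with $v\neq0$. Then the connection exists if and only if the finite sum $\sum_i m_i\tau(L_v;W_i)$ given by \eqref{finite} is zero. This is always so when $\deg v>0$.
\item $\dim\kk_x=\infty$. Then there are a curve $(C,p)$ of some rank, a nonzero ideal $I\subset A$ with zero set $S$, and bundles $M_i=AW_i^\natural$ with poles in $S$, such that $I\vv\subset\kk_x\subset\vv$ and $I^2M_i\subset W_i^\natural\subset M_i$. The connection exists if and only if
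\begin{equation}\label{criterion}
\sum_im_i\tr\big(L_v\mid M_i/W_i^\natural\big)+\sum_{q\in S}\Res_q(v\Theta)=0\qquad\text{for all }v\in\kk_x .
\end{equation}
The left side depends only on the class of $v$ in the finite-dimensional space $\kk_x/I^3\vv$. In particular the connection exists whenever $S=\varnothing$.
\end{enumerate}
\end{thm}
\begin{proof}
The three cases are those of Lemma \ref{trichotomy}. By Proposition \ref{reduction} we must decide whether $\chi_x=0$, and this settles (1) and (2).

In case (3) the data are given by Propositions \ref{curve} and \ref{bundles}. By Lemma \ref{tau}(1),
\[
\tau(L_v;W_i)=\tau(L_v;W_i^\natural)=\tau(L_v;M_i)-\tr(L_v\mid M_i/W_i^\natural).
\]
Proposition \ref{residue} now shows that the left side of \eqref{criterion} is $-\chi_x(v)$.

Let $v=gu$ with $g\in I^2$ and $u\in I\vv$. Then $L_vM_i\subset I^2M_i$ by \eqref{leibniz}, so the traces vanish. If $I$ vanishes to order $d\geq 1$ at $q$, then $\Phi_i$ has a pole of order at most $d$ and $\Theta_q$ has one of order at most $2d$. So the residues vanish as well.
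\end{proof}

Both outcomes occur in case (2), whose points resemble those of Kac and Schwarz \cite{KS}. Let every $W_i$ be spanned by the expansions at $z=0$ of Euler's function $\Gamma(z)$ and its derivatives. Then $\partial_z\in\kk_x$. If $\kk_x$ were infinite-dimensional, $W_3$ would lie in a finite-dimensional vector space over $\CC(C)$. The function $\Gamma$ would then satisfy an algebraic differential equation, contrary to H\"older's theorem. So $\kk_x=\CC\partial_z$, and \eqref{finite} gives $\chi_x=0$. Replacing $W_1$ by $W_1\oplus\CC e^z$ keeps this stabilizer and gives $\chi_x(\partial_z)=m_1\ne0$.

\begin{cor}\label{poles}
Suppose that $\dim\kk_x=\infty$ and that the $W_i$ themselves are bundles on the curve of $x$. Let $d_q$ be the largest order of their poles at $q$. The connection exists if and only if $\Theta_q$ has a pole of order at most $d_q$ for every $q$. Where $d_q=1$, this condition reads $\sum_im_i\tr b(h_i+\rho_{i,q})=0$.
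\end{cor}
\begin{proof}
By \eqref{local}, $\kk_x$ consists of the $v\in\vv$ that vanish to order at least $d_q$ at each $q$. Their higher jets at finitely many points can be prescribed independently. Apply Proposition \ref{residue} and Corollary \ref{log} to the $W_i$.
\end{proof}

For example, suppose that the underlying bundles with connection satisfy $E_1\cong E_2$ and $E_3\cong E_4$. The quadratic terms of \eqref{theta} then cancel. The condition at a pole $q$ becomes that the connection on $\det E_1\otimes(\det E_3)^{1-2j}$ has a pole of order less than $d_q$. If this determinant connection is regular, arbitrary irregular singularities are allowed.

\subsection{Super Riemann surfaces with punctures and singularities}

Let $\Sigma$ be a compact super Riemann surface with reduced curve $C$ and Ramond divisor $R$, possibly empty. Thus $\OO_\Sigma=\OO_C\oplus\Pi\theta$ with $\theta^2\cong\omega_C(R)$, and $\omega_\Sigma=\Pi\theta(-R)\otimes\OO_\Sigma$. Fix $p\notin R$ and formal superconformal coordinates at $p$. For divisors $D=\sum d_q\,q$ and $D'=\sum d'_q\,q$ on $C\setminus p$, put
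\[
x(D,D')=\Big(\Gamma\big(\Sigma\setminus p,\omega_\Sigma^{j}(D)\big),\ \Gamma\big(\Sigma\setminus p,\omega_\Sigma(D')\big)\Big)\in\GG_j .
\]

\begin{cor}\label{punctures}
The Neveu-Schwarz connection exists on an orbit through $x(D,D')$ if and only if $D-(2j-1)D'$ is supported on $R$.
\end{cor}
\begin{proof}
The $W_i$ are bundles of rank one with at most simple poles. The ring $A$ is the ring of all multipliers of $W_1$ in $\Ls z$, so $\kk_x$ preserves it by \eqref{leibniz}. Thus $\kk_x\subset\vv$.

At $q\notin R$ the residues are $(-d_q,-d_q,-d_q',-d_q')$. At $q\in R$ the sheaf $\theta$ is generated by a unit times $t^{-1/2}dt^{1/2}$. The numbers $h_i+\rho_{i,q}$ are then $(j-d_q,\,j-d_q,\,1-d'_q,\,1-d'_q)$, so $q$ contributes nothing in Corollary \ref{log}. The algebra $\kk_x$ consists of the fields vanishing on the supports of $R$, $D$ and $D'$, and
\begin{equation}\label{divisors}
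\chi_x(v)=-\frac{(-1)^j}2\sum_{q\notin R}\big(d_q-(2j-1)d_q'\big)\,v'(q).
\end{equation}
The numbers $v'(q)$ can be prescribed independently.
\end{proof}

The case $R=D=D'=0$ is the theorem of Manin and Maxwell.

Next we allow singularities. Let $Y$ be an integral projective Gorenstein curve with a smooth point $p$ and a formal coordinate at $p$. Let $\theta$ be an invertible sheaf with $\theta^2\cong\omega_Y$. The Krichever point of the singular super Riemann surface $(Y,\OO_Y\oplus\Pi\theta)$ is given by $W_i=\Gamma(Y\setminus p,\theta^{2h_i})$.

\begin{cor}\label{gorenstein}
The Neveu-Schwarz connection exists on every orbit through this point.
\end{cor}
\begin{proof}
Let $C$ be the normalization of $Y$, and let $v\in\kk_x$. The field $v$ preserves the multiplier ring $\OO(Y\setminus p)$ of $W_1$. So it preserves $A$ \cite{Sei}, the conductor, and the bundles $M_i=AW_i$. In particular it vanishes at all points $q\in C$ lying over singular points.

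Fix a singular point $y$. Put $N_y=\tilde\OO_y/\OO_y$, where $\tilde\OO_y$ is the normalization of the local ring, and let $e$ generate $\theta$ at $y$. The form $e^2$ has a pole of some order $k_q+1\geq1$ at each $q$ over $y$. These orders are the exponents of the conductor, and $\sum_q(k_q+1)=2\dim N_y$ \cite[Chapter IV]{Ser}. Write $L_ve^2=\varphi e^2$ with $\varphi\in\OO_y$. Evaluating on each branch gives
\begin{equation}\label{common}
k_q\,v'(q)=-\varphi(y)\qquad\text{for all $q$ over $y$.}
\end{equation}
The part of $M_i/W_i$ at $y$ is $N_y\,e^{2h_i}$. The trace of $L_v$ on it is
\[
\tr(v\mid N_y)+h_i\varphi(y)\dim N_y=\tr(v\mid N_y)-\frac{h_i}2\sum_qk_q(k_q+1)v'(q).
\]
Also $h_i+\rho_{i,q}=-h_ik_q$, and $b(-hk)-6hk(k+1)=k^2b(h)-(k^2-1)$. Lemma \ref{tau}(1), Corollary \ref{log} and \eqref{anomaly} now give
\begin{equation}\label{singular}
\chi_x(v)=-\Big(\sum_im_i\Big)\sum_y\varepsilon_y(v),\qquad
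\varepsilon_y(v)=\tr(v\mid N_y)-\frac1{12}\sum_{q\mapsto y}(k_q^2-1)v'(q).
\end{equation}
Since $\sum m_i=0$, the character vanishes.
\end{proof}

\subsection{Orbits without a connection}

\begin{thm}\label{nogo}
Let $x\in\GG_j$ be the Krichever point of any point of $\mathfrak M_{g,1^\infty_{\rm NS}}$.
\begin{enumerate}
\item There is an algebraic curve through $x$ such that no orbit through any of its other points carries the Neveu-Schwarz connection.
\item Let $\sigma$ be a section of $\LL_j$ on the formal neighborhood of $x$ in $\GG_j$. If $v\cdot\sigma$ vanishes to second order at $x$ for every $v\in\witt$, then $\sigma(x)=0$.
\end{enumerate}
In particular, the super Mumford form has no invariant extension to the first-order neighborhood of the supermoduli locus in $\GG_j$.
\end{thm}
\begin{proof}
Fix $q\in C\setminus p$. The divisors $s-q$ form an algebraic family, so $s\mapsto x_s=x(s-q,0)$ is a morphism $C\setminus p\to\GG_j$, and $x_q=x$. Corollary \ref{punctures} gives (1).

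Choose $t\in A$ with a simple zero at $q$, and $u\in\vv$ with $u(t)(q)=1$. The field $v_s=t^2u-t(s)\,tu$ vanishes at $q$ and $s$, so it stabilizes $x_s$. We have $v_s'(q)=-t(s)$ and $v_s'(s)=t(s)+O(t(s)^2)$. By \eqref{divisors},
\[
\chi_{x_s}(v_s)=-(-1)^jt(s)+O\big(t(s)^2\big).
\]
On the other hand,
\[
\chi_{x_s}(v_s)\,\sigma(x_s)=\big((t^2u)\cdot\sigma\big)(x_s)-t(s)\big((tu)\cdot\sigma\big)(x_s)=O\big(t(s)^2\big).
\]
Hence $\sigma(x)=0$. The last assertion follows because the super Mumford form vanishes nowhere.
\end{proof}

Each of the four classical Grassmannians underlying $\GG_j$ is covered by monomial charts. In such a chart a point has a basis $w_k=z^k+\sum_{l\notin J}a_{kl}z^l$, $k\in J$, for a fixed set $J$. We give these charts the topology of coordinatewise convergence.

\begin{prop}\label{dense}
In every monomial chart of $\GG_j$, the points whose orbits carry the Neveu-Schwarz connection contain a dense $G_\delta$ set. The points whose orbits do not carry it are dense.
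\end{prop}
\begin{proof}
By Baire's theorem, the points for which the coordinates $a_{kl}$ of $W_3$ are algebraically independent over $\mathbb Q$ form a dense $G_\delta$ set. We show that they have $\kk_x=0$.

Suppose $v=f\partial_z$ is nonzero, has degree $n$, and preserves $W_3$. For two distinct basis vectors $w,\tilde w$ we have $f\,(w'\tilde w-w\tilde w')=\tilde wL_vw-wL_v\tilde w$. So the coefficients of $f$ lie in a field generated by finitely many numbers and the coefficients of finitely many $w_l$. Take $k\ll0$ and write $L_vw_k$ as a finite sum $\sum_{l\ge k+n}\gamma_lw_l$. If $n<0$, then $\gamma_{k+n}\neq0$ and we can solve for $w_{k+n}$. If $n\ge0$, then by \eqref{monomial} this equation determines all but finitely many coefficients of $w_k$ recursively. In both cases the coefficients of one basis vector lie in a finitely generated extension of the field generated by the coefficients of the others. This contradicts algebraic independence.

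For the second assertion, start with a point having finitely many nonzero coordinates. Such points are dense. With $t=1/z$, there is an $N\geq1$ such that $t^{2N}M_i\subset W_i\subset M_i$, where $M_i=t^{-N}\CC[t]\,dz^{h_i}$. Multiply $W_i$ and $M_i$, for $i=1,2$, by $(t-1)/(t-s)$ with $s\ne0,1$. The new point tends to the old one as $s\to1$. The new $M_i$ are bundles on $\mathbb P^1$ with at most simple poles at $t=0,1,s$.

The field $v=t^{2N+1}(t-1)^2(t-s)\partial_t$ maps $M_i$ into $t^{2N}M_i$. So it stabilizes the new point and acts by zero on $M_i/W_i$. Since $v'(0)=v'(1)=0$, Corollary \ref{log} gives $\chi(v)=-\frac12(-1)^jv'(s)\ne0$.
\end{proof}

\appendix
\section{The analogous classical results}\label{classical}

The proofs of Theorem \ref{main} and Corollary \ref{poles} use nothing about the weights and multiplicities except \eqref{anomaly}. They therefore apply to the action of $\witt$ on $\det\boxtimes\det^{-b(j)}$ over $\Gr(F_j)\times\Gr(F_1)$. Here $(h_i)=(j,1)$ and $(m_i)=(1,-b(j))$, and we take an integer $j\ne0,1$.

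At the point $\big(\Gamma(C\setminus p,\omega_C^j(s-q)),\,\Gamma(C\setminus p,\omega_C)\big)$ with $s\neq q$, Corollary \ref{log} gives
\[
\chi(v)=(j-1)v'(s)-j\,v'(q).
\]
On the field $v_s$ used above this equals $(2j-1)t(s)+O(t(s)^2)$. So Theorem \ref{nogo} holds for the classical Mumford form too. These points tend to the moduli locus as $s\to q$, and their stabilizers have a nonzero character. They are counterexamples to the lemma in \cite[Section 2.2]{MVa} that stabilizers near the moduli locus are perfect.

Corollary \ref{gorenstein} depended on the cancellation $\sum m_i=0$ between even and odd components, which now fails. Call a singular point \emph{quasi-homogeneous} if, in suitable formal coordinates on its branches, its complete local ring is stable under an Euler field $\sum_qw_qt_q\partial_{t_q}$ with positive integers $w_q$. For the characters of the Hodge bundles at such singularities, see \cite{AFS,CY}.

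\begin{prop}
Let $Y$ be an integral projective Gorenstein curve with a smooth point $p$. The Witt action is given by a flat connection on an orbit through $\big(\Gamma(Y\setminus p,\omega_Y^j),\Gamma(Y\setminus p,\omega_Y)\big)$ if and only if no singular point of $Y$ is quasi-homogeneous.
\end{prop}
\begin{proof}
Derivations of $\OO(Y\setminus p)$ preserve its annihilator $\Gamma(Y\setminus p,\omega_Y)$ under the residue pairing, and hence act on all powers of $\omega_Y$. So $\kk_x=\Der\OO(Y\setminus p)$. Formulas \eqref{common} and \eqref{singular} hold, with $e^2$ standing for a generator of $\omega_Y$, and now $\sum m_i\ne0$. We work with complete local rings.

We first note that $y$ is a node if some $k_q=0$. Let $u_q$ be $t_q^{k_q}$ on the branch $q$ and zero on the other branches. The Gorenstein condition says that $(\OO_y:\mathfrak m_y)/\OO_y$ is one-dimensional, and each $u_q$ spans it. Suppose $k_q=0$. There is another branch $q'$, because the pole orders of $e^2$ have even sum. Some element $u_q-\gamma u_{q'}$ lies in $\OO_y$, and so takes the value $1$ on every branch. Hence there are just two branches and $k_{q'}=0$. This is a node, which is quasi-homogeneous.

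Suppose $y$ is not quasi-homogeneous, so that all $k_q>0$. Let $v\in\kk_x$. If $\varphi(y)\neq0$, then by \eqref{common} a multiple of $v$ has positive integer slopes $v'(q)$. Linearizing it on each branch produces an Euler field, which is impossible. So all $v'(q)=0$. Then $v$ is nilpotent on $N_y$ and $\varepsilon_y(v)=0$. This proves one direction.

Now let $y$ be quasi-homogeneous. Choose $v\in\vv$ that agrees with the Euler field to high order over $y$ and vanishes to high order over the other singular points. Then $v\in\kk_x$, and it suffices to show $\varepsilon_y(v)>0$. For a node, $\varepsilon_y(v)=\frac1{12}\sum w_q$.

Otherwise $\alpha=k_qw_q$ is positive and independent of $q$. Let $\mathfrak c$ be the conductor. The space $\tilde\OO_y/\mathfrak c$ has the basis $t_q^n$, $0\le n\le k_q$, with weights $nw_q$. The perfect pairing $\sum_q\Res_q(g\tilde g\,e^2)$ matches weight $d$ with weight $\alpha-d$, and $\OO_y/\mathfrak c$ is its own annihilator. So if $d$ runs over the weights of $N_y$, then $\alpha-d$ runs over those of $\OO_y/\mathfrak c$. For $T=\tr(v\mid N_y)$ this gives
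\[
T\ \ge\ \sum_d\min(d,\alpha-d)\ =\ \frac12\sum_qw_q\sum_{n=0}^{k_q}\min(n,k_q-n)\ \ge\ \frac18\sum_qw_q(k_q^2-1).
\]
Also $T\ge\alpha$, because $1\in\OO_y$ has weight zero. Therefore $\varepsilon_y(v)\ge T/3>0$.
\end{proof}

\end{document}
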